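# A short proof of Steprāns's theorem on unions of rectifiable curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Steprāns proved it consistent that any ℵ₁ rectifiable curves in ℓ² have meagre union, while some ℵ₁ rectifiable curves in [0,1]³ do not. He used a purpose-built forcing and a long preservation argument. We show in about a page that a stronger statement holds in the Laver model. The proof also works in the plane, which answers two of his questions. We then treat all the spaces he considers, and give a short direct proof of the preservation theorem for his own forcing.

## 1. Introduction

An *arc* is a continuous one-to-one map of finite length from a nondegenerate compact interval into a metric space. These are the "rectifiable curves" of [St]. We identify an arc with its image when convenient.

Steprāns considers two classes of metric spaces. A space is *quasi-infinite dimensional* if no nonempty open subset is totally bounded; ℓ² is an example. Of his *reasonably geodesic* spaces, which we take to have at least two points, we use only the following property.

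**(G)** If x ≠ y, r > dist(x,y), and W is an arc or is empty, then some arc of length less than r joins x to y and meets W at most in x and y.

(The printed definition omits the exception for x and y. The exception is necessary, since W may contain them.)

### Known results

The main result of [St] is the consistency statement in our abstract [St, Corollary 6.1.1]. In his model every set of ℵ₁ reals is meagre, yet some ℵ₁ arcs in ℝ³ have nonmeagre union. He derives this from a preservation theorem [St, Theorem 6.1] for a forcing built from a quasi-infinite dimensional space Y and a compact reasonably geodesic space Z. The proof occupies Sections 3–6 of that paper. I know of no other proof of either statement.

The closest later work I know is by Elekes and Steprāns [ES, §4]. They use the Laver property to cover ℝᵈ by ℵ₁ sets of r-dimensional Hausdorff measure zero. We use the same covering step. Sets of upper box dimension below 1 are known to lie on rectifiable paths [BH, Lemma 3.1], but here the paths must be one-to-one.

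### What is proved here

**Theorem A.** *The following hold in the Laver model.*

1. *Every set of ℵ₁ reals is meagre. In every separable quasi-infinite dimensional space, the union of any ℵ₁ compact sets is meagre.*
2. *Each cube [0,1]ᵈ, and hence ℝᵈ, is the union of ℵ₁ arcs.*
3. *Every compact reasonably geodesic space is the union of ℵ₁ arcs.*

Parts 1 and 2, proved in Section 2, already contain Steprāns's main result. They strengthen "nonmeagre union" to "union equal to the whole space". The case d = 2 answers Questions 8.1 and 8.2 of [St] positively. Part 3 shows that one model works for all the pairs Y, Z above.

Theorem A needs no new forcing and no new preservation theorem. We also reprove the preservation theorem itself, without using Theorem A or any result of [St].

**Theorem B** ([St, Theorem 6.1]). *Let Z be compact and reasonably geodesic, and let $\mathbb P_\alpha$ be a countable support iteration of Steprāns's forcing for Z (defined in Section 4). If p forces that $\dot U$ is a dense $G_\delta$ subset of Z, then there are q ≤ p and a ground-model arc J such that q forces $\dot U\cap J$ to be dense in J.*

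For Theorem B we keep Steprāns's plan: decide a point, thin out its possible values, pass a curve through them, and fuse. The new ingredient is Lemma 7, a single induction on an ordinary finite tree. It replaces his calculus of "trees of trees" (Section 5 of [St]) and the node-by-node amalgamation in his Section 6.

Finally, Section 5 shows that arcs cannot be replaced by straight lines.

## 2. The main consistency result

The Laver model is obtained from a model of CH by a countable support iteration of Laver forcing of length ω₂. We use two textbook facts about it [La], [BJ, §§6.3, 7.3].

**(L1)** 𝔟 = ℵ₂. Thus any ℵ₁ functions in $\omega^\omega$ are eventually dominated by a single function.

**(L2)** For any nonempty finite sets $D_n$, the product $\prod_n D_n$ is covered by ℵ₁ sets $\prod_n S_n$ with $S_n\subseteq D_n$ and $|S_n|\le 2^n$.

Fact (L2) is the Laver property, applied over an intermediate model of CH containing the sequence $(|D_n|)$.

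Given positive reals $\rho_n$, call a set *$(\rho_n)$-thin* if, for each n ≥ 0, it is covered by $2^n$ closed balls of radius $\rho_n$. Applying (L2) to finite $\rho_n$-nets $D_n$ gives:

**(L3)** For every sequence $(\rho_n)$, every compact metric space is the union of ℵ₁ sets that are $(\rho_n)$-thin.

All our lemmas are theorems of ZFC. The first is a form of the classical proof that 𝔟 ≤ non(ℳ), where non(ℳ) is the least size of a nonmeagre set of reals.

**Lemma 1.** *In a separable quasi-infinite dimensional space, the union of fewer than 𝔟 compact sets is meagre.*

*Proof.* Let $(U_n)$ list a countable base of nonempty open sets, each infinitely often. Since $U_n$ is not totally bounded, it contains nonempty open sets $B_{n,k}$ (k ∈ ω) whose mutual distances are at least some $r_n>0$. A compact set K meets only finitely many of them, say none with $k\ge f_K(n)$. Let g eventually dominate $f_K$ for every K in the family. Then
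$$\bigcap_m\bigcup_{n\ge m}B_{n,g(n)} \tag{1}$$
is comeagre and misses every such K. ∎

The next proof uses the familiar idea that a typical projection of a set of small box dimension has a Hölder inverse [HK], [RS].

**Lemma 2.** *Give ℝᵈ the maximum norm and put $\rho_n=64^{-n}$. Every $(\rho_n)$-thin set K ⊆ [0,1]ᵈ lies on an arc in [0,1]ᵈ.*

*Proof.* We may assume that K is closed and has at least two points. Let $S_n$ be the set of centres of the n-th cover.

Choose u uniformly at random in [0,1]ᵈ. For v ≠ 0, the probability that $|u\cdot v|<t\|v\|$ is at most 2t. Since $\sum_n 4^n\cdot2\cdot 8^{-n-1}<1$, some u satisfies
$$\|a-b\|\le 8^{n+1}|u\cdot(a-b)|\qquad\text{for all } n \text{ and all } a,b\in S_n.$$
The linear map π(x) = (u·x)/d is 1-Lipschitz. Approximating x, y ∈ K by points of $S_n$, we obtain
$$|\pi x-\pi y|\le2\rho_n\quad\Longrightarrow\quad\|x-y\|\le 8^{n+1}d\cdot4\rho_n+2\rho_n\le 34d\cdot8^{-n}. \tag{2}$$
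So π is one-to-one on K, with a continuous inverse f : π[K] → K.

Let $t_0<\dots<t_l$ be points of π[K]. This set is covered by $2^n$ intervals of length $2\rho_n$, so fewer than $2^n$ of the differences $t_{i+1}-t_i$ exceed $2\rho_n$. In particular, none exceeds $2\rho_0$. Group the differences according to the interval $(2\rho_{n+1},2\rho_n]$ containing them. By (2),
$$\sum_i\|f(t_{i+1})-f(t_i)\|\le\sum_n2^{n+1}\cdot34d\cdot8^{-n}<100d.$$
Thus f has bounded variation.

Extend f affinely across the gaps of π[K]. The extension is continuous, has the same variation, and stays in the cube. It is one-to-one because π(f(t)) = t. ∎

**Proof of Theorem A, parts 1 and 2.** Part 1 follows from (L1) and Lemma 1. For sets of reals, apply the lemma to singletons in $\omega^\omega$, which is homeomorphic to the irrationals. Part 2 follows from (L3) and Lemma 2, since rectifiability in ℝᵈ does not depend on the norm. ∎

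Arcs are compact, and a cube is not meagre. This completes the proof of Steprāns's main result.

## 3. Reasonably geodesic spaces

In this section and the next, Z is a compact space with at least two points that satisfies (G).

A *loop* is a continuous one-to-one map f : 𝕋 → Z of finite length ℓ(f), where 𝕋 = ℝ/ℤ. Two applications of (G) show that loops exist. Put
$$\Delta(f,g)=\max\Big\{\sup_t\operatorname{dist}(f(t),g(t)),\ \ell(g)-\ell(f)\Big\}.$$
This quantity satisfies the triangle inequality.

**Lemma 3 (insertion).** *Let f be a loop, let F ⊆ 𝕋 be finite, and let $z_1,\dots,z_l\in Z$ satisfy*
$$\sum_i\operatorname{dist}\big(z_i,\ f[\mathbb T]\cup\{z_1,\dots,z_{i-1}\}\big)<\delta/2.$$
*Then some loop g passes through all the $z_i$, agrees with f on F, and satisfies Δ(f,g) < δ.*

*Proof.* For each i, add to F a time at which f is nearest to $z_i$. Insert the points one at a time, adding the time of each inserted point to F. This reduces the lemma to the case of one point z, at distance less than r = δ/2 from f. We may assume z is not on f.

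Choose a small interval [a,b] disjoint from F with f[a,b] ⊆ B(z,r). Deleting f(a,b) from the loop leaves an arc W. By (G), prolong W from f(a) to z by an arc of length less than r. The result is again an arc. By (G) once more, close it up from z to f(b) by an arc of length less than r.

Parametrize the two new pieces by [a,b]. Both the old and the new pieces lie in B(z,r), so Δ(f,g) < 2r. ∎

For n ≥ 1 put
$$\mu_n(f)=\tfrac15\min\{\operatorname{dist}(f(s),f(t)):\operatorname{dist}_{\mathbb T}(s,t)\ge2^{-n}\}>0.$$

**Lemma 4 (limits).** *Suppose loops $f_n$ and positive reals $\delta_n$ satisfy*
$$\Delta(f_n,f_{n+1})\le\delta_n=\min\{\mu_n(f_n),\ \delta_{n-1}/2\}\qquad(n\ge1).$$
*Then the $f_n$ converge uniformly to a loop f, which is uniformly within $2\delta_n$ of $f_n$.*

*Proof.* Convergence and the estimate follow by summing a geometric series. Also $\ell(f)\le\liminf\ell(f_n)<\infty$. If $\operatorname{dist}_{\mathbb T}(s,t)\ge2^{-n}$, then $\operatorname{dist}(f(s),f(t))\ge5\mu_n(f_n)-4\delta_n>0$. ∎

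**Lemma 5.** *There is a sequence $(\rho_n)$ such that every $(\rho_n)$-thin subset of Z lies on a loop.*

*Proof.* For a loop f and δ > 0, let $O_n(f,\delta)$ be the open $2^{-n-2}\delta$-neighbourhood of its image. We build a finitely branching tree of pairs (f,δ). The root, at level 0, is any pair with $O_0(f,\delta)=Z$.

Let (f,δ) be at level n, and let C be the compact set of $2^n$-tuples from the closure of $O_n(f,\delta)$. For each tuple in C, Lemma 3 gives a loop g through its entries with Δ(f,g) < δ. Put $\eta=\min\{\mu_{n+1}(g),\delta/2\}$. The open sets $O_{n+1}(g,\eta)^{2^n}$ cover C. Choose a finite subcover, and let the corresponding pairs (g,η) be the children of (f,δ).

Level n is finite. So the Lebesgue number lemma gives $\rho_n>0$ with the following property. For each (f,δ) at level n and any $2^n$ points of $O_n(f,\delta)$, there is a child (g,η) such that $O_{n+1}(g,\eta)$ contains the closed $2\rho_n$-balls about all these points.

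A nonempty $(\rho_n)$-thin set K is covered by $2^n$ closed $2\rho_n$-balls centred in K. We can therefore choose recursively a branch $(f_n,\delta_n)$ with $K\subseteq O_n(f_n,\delta_n)$ for all n. By Lemma 4 the $f_n$ converge to a loop, and this loop contains K. ∎

**Proof of Theorem A, part 3.** Combine (L3) with Lemma 5, and split each loop into two arcs. ∎

## 4. The preservation theorem

### The forcing

For A ⊆ Z, let λ(A) be the infimum of the lengths of the arcs containing A. Singletons have λ = 0.

The forcing is defined from nonempty finite sets $X_n$, weak measures $\nu_n:\mathcal P(X_n)\to\omega$, and positive reals $\epsilon^n_j$ for $j\le\nu_n(X_n)$. Weak measures are understood to be monotone and to vanish on sets with at most one element. We assume the following for all sufficiently large n.

**(N1)** If $\nu_n(A_0\cup A_1)\ge j+1$, then $\nu_n(A_0)\ge j$ or $\nu_n(A_1)\ge j$.

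**(N2)** The numbers $\epsilon^n_j$ are nonincreasing in the lexicographic order of (n,j), and $\epsilon^n_j\le2^{-j}$.

**(N3)** If $\nu_n(A)\ge j+1$ and sets $F_a\subseteq Z$ (a ∈ A) satisfy $\lambda(F_a)\le\epsilon^n_{j+1}$, then some B ⊆ A has $\nu_n(B)\ge j$ and $\lambda(\bigcup_{a\in B}F_a)\le\epsilon^n_j$.

These are the parts of Conditions 3.1, 3.3 and 3.4 of [St] that we need, in the form his construction provides. The remark at the end of this section reduces the printed conditions to this form. The space Y plays no role.

Put $M_n=\prod_{i<n}|X_i|$ and $w_n=M_n^{n^2}$. The forcing ℙ consists of the nonempty trees $T\subseteq\bigcup_n\prod_{i<n}X_i$ without terminal nodes in which the *norm*
$$\operatorname{nor}_T(t)=\nu_{|t|}(\operatorname{succ}_T(t))/w_{|t|}$$
tends to infinity with |t|. It is ordered by inclusion. We assume ℙ is nonempty, so $M_n\to\infty$. Write $T_t$ for the set of nodes of T comparable with t.

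For k ≥ 1, write $S\le_kT$ if S ⊆ T and each t ∈ S either has the same successors in S as in T, or has $\operatorname{nor}_S(t)\ge k$. For $p,q\in\mathbb P_\alpha$ and finite Γ ⊆ α, write $q\le_{\Gamma,k}p$ if q ≤ p and $q{\restriction}\gamma\Vdash q(\gamma)\le_kp(\gamma)$ for all γ ∈ Γ. These relations are transitive.

If $T_{k+1}\le_kT_k$ for all large k, then the intersection of these trees is a condition. Indeed, each level stabilizes, and a node of norm below k in the intersection has the same norm in $T_k$. Coordinatewise intersection now gives the usual *fusion*: if $p_{k+1}\le_{\Gamma_k,k}p_k$, where the $\Gamma_k$ increase and exhaust the supports, then the $p_k$ have a lower bound.

### Describing conditions by finite tables

Fix a finite Γ ⊆ α. Order the *positions* (γ,n) ∈ Γ × ω lexicographically, and call n the *level* of (γ,n). A *table* on a finite set I of positions is a nonempty set
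$$E\subseteq\prod_{(\gamma,n)\in I}X_n.$$
We view E as the set of branches of a finite tree. Its *successor sets* at a position i are the sets
$$\{e'(i):e'\in E,\ e'\text{ agrees with }e\text{ before }i\},\qquad e\in E.$$

Suppose now that $I=\{(\gamma,n):\gamma\in\Gamma,\ n<N_\gamma\}$. For (γ,n) ∈ I, let $\dot e(\gamma,n)$ name the n-th term of the γ-th generic branch. Say that E *describes* q if, for each γ ∈ Γ, the condition q↾γ forces that level $N_\gamma$ of q(γ) equals
$$E_\gamma=\{\langle e(\gamma,n):n<N_\gamma\rangle: e\in E,\ e\text{ agrees with }\dot e\text{ on the coordinates below }\gamma\}.$$
In that case $q\Vdash\dot e\in E$.

Given a table E′ ⊆ E, define q|E′ ≤ q by cutting level $N_\gamma$ of q(γ) down to $E'_\gamma$, for each γ ∈ Γ. Inductively, each $E'_\gamma$ is forced to be nonempty, so q|E′ is a condition described by E′. In particular, every e ∈ E is a possible value of $\dot e$, since q|{e} forces $\dot e=e$.

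The next lemma is the standard finite-decision argument for tree forcings (compare [BJ, §7.3]).

**Lemma 6.** *If $p\Vdash\dot x\in V$ and k ≥ 1, there are $q\le_{\Gamma,k}p$, a table E describing q, and a function Φ on E such that $q\Vdash\dot x=\Phi(\dot e)$.*

*Proof.* First consider a single T ∈ ℙ. Call t ∈ T *good* if there are $S\le_kT_t$ and N such that $S_s$ decides $\dot x$ for every s ∈ S of length at least N. Otherwise call t *bad*. Fix a large m such that all nodes of length at least m have norm at least k+1.

Suppose t is bad and |t| = n ≥ m. Its good successors have $\nu_n<kw_n$, since otherwise the union of their witnesses would make t good. By (N1), its bad successors have $\nu_n\ge\nu_n(\operatorname{succ}_T(t))-1$. So a bad node of length m yields a condition R ≤ T whose nodes of length at least m are all bad. But if R′ ≤ R decides $\dot x$, then $R'_s$ witnesses that any sufficiently long s ∈ R′ is good. Hence all nodes of length m are good. The union of their witnesses shows that the empty node is good.

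Now use induction on |Γ|, for all α simultaneously. If Γ is empty, simply decide $\dot x$. Otherwise let γ = max Γ.

Suppose first that α = γ+1. The one-step argument gives $\mathbb P_\gamma$-names $\dot S\le_kp(\gamma)$ and $\dot N$ witnessing that the empty node is good. Apply the induction hypothesis to bound $\dot N$ by an integer $N_\gamma$. Apply it again to the name for the finite function sending each $s\in\dot S$ of length $N_\gamma$ to the value decided by $\dot S_s$. This gives $q_0,E_0,\Phi_0$. Put
$$q=q_0{}^\frown\dot S,\qquad E=\{e^\frown s:e\in E_0,\ s\in\operatorname{dom}\Phi_0(e)\},\qquad\Phi(e^\frown s)=\Phi_0(e)(s).$$

For general α, density gives, below p↾(γ+1), a $\mathbb P_{\gamma+1}$-name for a ground-model condition r ≤ p that decides $\dot x$ and has r↾(γ+1) in the generic filter. Apply the previous case to this name, obtaining a condition, a table E, and a map $e\mapsto r_e$. Extend the condition above γ by the tail of $r_{\dot e}$. Its support is countable because E is finite. Let Φ(e) be the value decided by $r_e$. ∎

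### Thinning a table

Put h = |Γ|. Let m be so large that (N1)–(N3) and the inequality $2hM_n^h\le w_n$ hold for all n ≥ m. Call a position *high* if its level is at least m.

**Lemma 7.** *Let k ≥ 1, let E be a table on a finite I ⊆ Γ × ω, and let Φ : E → Z. Suppose that all successor sets of E at high positions (γ,n) have $\nu_n\ge(k+1)w_n$. Then there is a table E′ ⊆ E such that:*

*(a) its successor sets at high positions (γ,n) have $\nu_n\ge kw_n$, and its other successor sets are the same as in E;*

*(b) the image of E′ under Φ is a union of at most $M_m^h$ sets, each with $\lambda\le2^{-w_m}$.*

*Proof.* For a high position i = (γ,n), put
$$r_i=kw_n+2M_n^h\,|\Gamma\cap\gamma|,\qquad r_i^+=r_i+2M_n^h\le(k+1)w_n.$$
The *top* position of I is its high position of greatest level, with ties broken by greatest γ.

We use induction on the number of high positions. For the induction we allow the values Φ(e) to be subsets of Z, with "image" meaning their union, subject to
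$$\lambda(\Phi(e))\le\begin{cases}\epsilon^n_{r_i^+}&\text{if } i=(\gamma,n)\text{ is the top position},\\ 2^{-w_m}&\text{if there is no high position.}\end{cases} \tag{3}$$
Singletons satisfy (3). If there is no high position, then $|E|\le M_m^h$, and E′ = E works.

Otherwise let i = (γ,n) be the top position. Write the members of E as (s,a,u), where a is the entry at i, s is the part before it, and u is the part after it. Every position after i has level below n, so there are at most $M_n^h$ possibilities for u.

Fix an s occurring in E. Start with its successor set, which has $\nu_n\ge r_i^+$, and shrink it twice for each u in turn:

- By (N1), make the truth of "(s,a,u) ∈ E" independent of a.
- If this statement is true, use (N3) to arrange $\lambda\big(\bigcup_a\Phi(s,a,u)\big)\le\epsilon^n_{r_i}$.

Each shrinking lowers the guaranteed value of $\nu_n$ by one. That value therefore stays between $r_i$ and $r_i^+$, so (3) and (N2) justify each use of (N3). We end with a set $B_s$ satisfying $\nu_n(B_s)\ge r_i\ge kw_n$.

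Now delete the position i. Put
$$\bar E=\{(s,u):(s,a,u)\in E\text{ for all }a\in B_s\},\qquad\bar\Phi(s,u)=\bigcup_{a\in B_s}\Phi(s,a,u).$$
For any $a\in B_s$, the continuations of s in $\bar E$ are exactly those of (s,a) in E. So every s survives, and the successor sets of $\bar E$ are the corresponding successor sets of E.

The values of $\bar\Phi$ have $\lambda\le\epsilon^n_{r_i}$, and by (N2) this gives (3) for $\bar\Phi$. Indeed, the new top position i′ either has a lower level, or has the same level and $r_{i'}^+\le r_i$. If no high position remains, use $\epsilon^n_{r_i}\le2^{-r_i}\le2^{-w_m}$.

The induction hypothesis gives a table $\bar E'\subseteq\bar E$. Put
$$E'=\{(s,a,u):(s,u)\in\bar E',\ a\in B_s\}.$$
Its successor sets at i are the sets $B_s$. Its other successor sets and its image are those of $\bar E'$. So (a) and (b) hold. ∎

**Lemma 8.** *Suppose p forces that $\dot O\subseteq Z$ is dense and open. Let Γ ⊆ α be finite, k ≥ 1, $z_0\in Z$ and δ > 0. Then there are $q\le_{\Gamma,k}p$ and $z_1,\dots,z_l\in Z$ such that*
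$$\sum_{i=1}^l\operatorname{dist}(z_{i-1},z_i)<\delta\qquad\text{and}\qquad q\Vdash\dot O\cap\{z_1,\dots,z_l\}\ne\emptyset.$$

*Proof.* Lemma 6 lets us bound any name for an integer. So there are m and $p'\le_{\Gamma,k+1}p$ such that p′ forces all nodes of length at least m in the trees p(γ), γ ∈ Γ, to have norm at least k+1. Increase m so that it is large enough for Lemma 7 and $M_m^h2^{-w_m}<\delta/2$. Put $\rho=\delta/(4M_m^h)$.

Let $\dot x$ name a ground-model point of $\dot O\cap B(z_0,\rho)$. Applying Lemma 6 to $\dot x$ gives $p''\le_{\Gamma,k+1}p'$, a table E, and $\Phi:E\to B(z_0,\rho)$. Since $p''\le_{\Gamma,k+1}p$, the same lower bound on norms is forced for the trees p″(γ). Every e ∈ E is a possible value of $\dot e$, so E satisfies the hypothesis of Lemma 7.

Take E′ from that lemma and put q = p″|E′. By (a), $q\le_{\Gamma,k}p''$. Also q forces $\dot x\in\Phi[E']$. List Φ[E′] by taking the sets in (b) one after another, each in its order along a nearly shortest arc containing it. The sum of the consecutive distances, starting at $z_0$, is at most $M_m^h(2^{-w_m}+2\rho)<\delta$. ∎

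**Proof of Theorem B.** Let p force $\dot U=\bigcap_n\dot O_n$, with each $\dot O_n$ dense and open. Let $(t_k,n_k)_{k\ge1}$ list all pairs in (ℚ/ℤ) × ω, each infinitely often. Start with $p_1=p$, any loop $f_1$, and $\delta_0=1$. Choose the sets $\Gamma_k$ along the way by the usual bookkeeping.

Given $p_k$ and $f_k$, put $\delta_k=\min\{\mu_k(f_k),\delta_{k-1}/2\}$. Apply Lemma 8 to $\dot O_{n_k}$, the point $f_k(t_k)$, and the bound $\delta_k/2$. We get $p_{k+1}\le_{\Gamma_k,k}p_k$ and a finite set $A_k$ that $p_{k+1}$ forces to meet $\dot O_{n_k}$. Lemma 3 gives a loop $f_{k+1}$ through $A_k$ with $\Delta(f_k,f_{k+1})<\delta_k$. We choose it to visit the points of the earlier sets $A_j$ at the same times as $f_k$.

Let q be the fusion of the $p_k$, and let f be the limit loop from Lemma 4. Each $A_k$ lies on f, within $3\delta_k$ of $f(t_k)$. So q forces that every $\dot O_n$ meets the loop in a dense relatively open set. By the Baire category theorem, q forces that $\dot U$ meets the loop in a dense set. Take J = f↾[0,1/2]. ∎

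**Remark (the printed hypotheses).** The printed Condition 3.3 of [St] asks only for $\epsilon^n_j<1$ in place of $\epsilon^n_j\le2^{-j}$. The bound in the printed Condition 3.4 has an extra factor c = diam Z. These differences give no further forcings.

By (G), any arc can be prolonged by at least c/3: join an endpoint to a farthest point of Z and stop just short of it. Hence Z contains any finite number of disjoint arcs of length $\epsilon^n_{j+1}$. Applying the printed condition to such arcs gives $|B|\epsilon^n_{j+1}\le c\,\epsilon^n_j$ for some B with $\nu_n(B)\ge j$. By (N1), |B| ≥ j. Thus
$$(2+c)\,\epsilon^n_{j+1}\le\epsilon^n_j\qquad\text{for } j\ge j_0=\lceil c(2+c)\rceil.$$
Replace $\nu_n$ by $\max\{0,\lfloor(\nu_n-j_0)/2\rfloor\}$ and $\epsilon^n_j$ by $\epsilon^n_{j_0+2j}$. Then (N1)–(N3) hold for large n, and ℙ is unchanged.

## 5. Straight lines

Steprāns asks whether his consistency result holds with straight lines in place of arcs. This is the category version of a question of Komjáth. The proof of Lemma 1 shows that it does not. I have not seen this observation in the literature.

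**Proposition 9 (ZFC).** *For d ≥ 2, the union of fewer than non(ℳ) lines in ℝᵈ is meagre.*

*Proof.* By projecting, we may assume d = 2. Put $a_k=10^{-k}$ and $B_k=(a_k,2a_k)\times(a_k^2,2a_k^2)$. A line meeting $B_i$ and $B_j$, where i < j, has slope in $(0.49a_i,\,2.5a_i)$. These intervals are pairwise disjoint, so no line meets three of the boxes.

Let $(U_n)$ list a base of the plane as in Lemma 1, and place a scaled copy $(B_{n,k})_k$ of the boxes inside $U_n$. For each line L, choose $f_L,f'_L\in\omega^\omega$ such that L meets $B_{n,k}$ only if $k\in\{f_L(n),f'_L(n)\}$.

By Bartoszyński's theorem [Ba], [BJ, §2.4], for any family of fewer than non(ℳ) functions there is a function g that agrees with each of them only finitely often. For such a g, the comeagre set (1) misses all the given lines. ∎
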